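\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Reconstructing the Leading Mass Dependence\\ of the Gravitational Waveform to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probe limit is known to determine the two-body waveform at leading and subleading post-Minkowskian (PM) order. We show that it also controls an infinite family of terms at every higher order, for bound and unbound motion. At order $1/c^N$, the center-of-mass waveform is a polynomial of degree at most $N$ in the mass difference. Its four leading coefficients are fixed, for all $N$ and to all orders in $G$, by probe data and one conservative constant of second post-Newtonian (2PN) order. This determines the complete waveform through 2.5PN, and both statements are optimal. As an application, we obtain the leading coefficient of the scattering waveform in closed form. For circular orbits, we find the two highest powers of the symmetric mass ratio in the flux and in the $(2,2)$ mode at every integer PN order. These formulas reproduce the known results through 4PN and give new coefficients from 5PN onwards.
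\end{abstract}

\tableofcontents

\section{Introduction}

In the quadrupole approximation, the mass ratio of a binary enters its waveform only through an overall factor of $\nu=m_1m_2/(m_1+m_2)^2$. The signal of a test particle therefore gives the signal of any binary. Relativistic corrections bring higher powers of $\nu$, and one may ask how many of them still follow from the probe limit.

For the deflection angle, this question is answered by its polynomial dependence on the masses \cite{Damour}, which also allows one to combine self-force and PN information \cite{BDG19}. Heissenberg and Russo \cite{HR} extended the argument to radiation, building on a tree-level observation of \cite{KT}. Up to a factor $m_1m_2$, the one-loop waveform is linear in the masses, so the probe limit and particle interchange fix it. Their argument stops at two loops, where a mixed structure $m_1^2m_2^2$ appears.

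The terms beyond this point have so far been calculated directly. The two-loop scattering waveform is known through relative 6PN order \cite{Brunello}, extending the multipolar results of \cite{BDG26}. Much higher orders in $G$ are available in the probe limit \cite{Geralico}, and the map to bound waveforms has been studied in \cite{KP}. For circular orbits and generic masses, the flux is known through 4.5PN and the $(2,2)$ mode through 4PN \cite{Blanchet4}.

In this paper we show that the reconstruction continues to all loop orders for the \emph{highest} powers of the mass ratio at each PN order. Since these coefficients belong to a polynomial, we can isolate them by making $\delta=(m_1-m_2)/(m_1+m_2)$ formally large. The two bodies then have nearly opposite masses and move together at relativistic speed, while their relative motion stays slow. The pair becomes a single worldline with a dipole moment, whose action has finitely many parameters at each order in $1/\delta$. Those that matter through relative order $1/\delta^3$ are probe data, except for one number in the 2PN binding energy.

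Two ingredients have a long history. A pair of opposite masses as a self-accelerating pole-dipole particle goes back to \cite{HP}. In the conservative sector, the highest powers of $\nu$ are known to follow from low-order data, through the effective-one-body map \cite{BD} or the first PM approximation \cite{Foffa}. What we add is the use of this limit as a systematic expansion of the waveform, and its explicit solution. To our knowledge, the resulting all-order formulas and their coefficients at 5PN and beyond are new. We do not obtain the complete 5PN waveform, whose lower powers of $\nu$ need information beyond the probe limit.

Section~\ref{sec:recon} establishes the general result. Section~\ref{sec:lead} solves the leading order for scattering orbits, and Section~\ref{sec:circ} includes the first correction for circular ones. Appendix~\ref{app} contains the angular integrals for the fluxes.

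\section{Reconstructing the mass dependence from the probe limit}
\label{sec:recon}

We consider two spinless point masses in the mostly plus signature, and set $G=c=1$ except when counting powers. Let
\begin{equation}
M=m_1+m_2\,,\qquad m=\tfrac12(m_1-m_2)=\tfrac12M\delta\,,\qquad \nu=\tfrac14(1-\delta^2)\,.
\end{equation}
At a large distance $D$ in the center-of-mass frame, we write
\begin{equation}\label{WN}
\varepsilon^i\varepsilon^jh_{ij}^{\rm TT}=\frac{4G}{c^4D}\,W\,,\qquad
W=M\nu\sum_{N\ge0}c^{-N}\,W_N(\delta)\,.
\end{equation}
Here $N=0$ is the quadrupole formula, $N=2n$ is the $n$PN order, and logarithms count as order one.

The expansion is taken at fixed $M$ and fixed orbital data. For circular orbits of frequency $\Omega$ we fix $x=(M\Omega)^{2/3}$. For scattering we fix the impact parameter $b$ and $p=\sqrt{\sigma^2-1}$, with $\sigma$ the relative Lorentz factor, so that
\begin{equation}\label{EJ}
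E^2=M^2[1+2\nu(\sigma-1)]\,,\qquad |J|=M^2\nu\,bp/E\,.
\end{equation}
Eccentric bound orbits have $p^2<0$ at real $bp$. We use the asymptotic frame of the PN literature. We leave aside the non-oscillating memory of an inspiral, which accumulates over a radiation-reaction time.

Each $W_N$ is a polynomial in $\delta$ \cite{LRR}. Its value at $\delta=1$ is the probe waveform, and its value at $\delta=-1$ follows by particle interchange. We will show the following, to all orders in $G$.
\begin{itemize}
\item[(i)] The degree of $W_N$ is at most $N$.
\item[(ii)] For every $N$, the coefficients of $\delta^N,\dots,\delta^{N-3}$ follow from the Lagrangian \eqref{L1}, \eqref{L3}. Its parameters are probe data, except for a constant $\kappa$ fixed by the 2PN binding energy.
\item[(iii)] The probe limit and $\kappa$ determine $W_0,\dots,W_5$ completely.
\end{itemize}
Statement (iii) follows from (ii). Once the four leading terms are removed, the remainder has degree at most $N-4$. For $N\le5$ it is linear in $\delta$ and is fixed by its values at $\delta=\pm1$. In particular, this fixes the mixed two-loop structure through 2.5PN.

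\subsection{Power counting}

Our starting point is the standard effective description of a binary \cite{GR}, treated as a formal perturbative series. Integrating out potential gravitons gives an action for the two worldlines in a long-wavelength vacuum metric. Order by order, this action is local in time, generally covariant, and invariant under parity and time reversal. Its $\mathcal O(G^j)$ part is a polynomial of degree $j+1$ in the masses, divisible by $m_1m_2$ for $j\ge1$. The poles and logarithms that start at 3PN do not affect the counting of powers.

Let $z^\mu(\tau)$ be the worldline in whose Fermi coordinates the bodies sit at $\pm\xi/2$. We denote its velocity and acceleration by $u$ and $a$, and set $r=|\xi|$. A dot on $\xi$ is a Fermi--Walker derivative. By covariance and dimensional analysis, each term in the Lagrangian is $mc^2$ times a scalar built from $\xi/r$ and
\begin{equation}\label{blocks}
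\frac Mm\,,\quad\frac{Gm}{rc^2}\,,\quad\frac{ra}{c^2}\,,\quad\frac rc\frac{D}{d\tau}\,,\quad r\nabla\quad\text{(weight 1)}\,,
\qquad r^2R_{\mu\nu\rho\sigma}\quad\text{(weight 2)}\,.
\end{equation}
Now put $\delta=1/\lambda$ and $c=\delta/\alpha$, and let $\lambda\to0$ at fixed $\alpha$, $M$, $\xi$ and orbital time scale. In the center-of-mass frame $\vec z\simeq-\delta\,\vec\xi/2$, so $m$, $a$, $c$ and the wavelength all grow like $\delta$. Each factor in \eqref{blocks} scales as $\lambda$ to the power of its weight, and a term of total weight $w$ is $\mathcal O(\delta^2\lambda^{w-1})$.

Only odd weights occur. To see this, combine the interchange $(m,\xi)\to(-m,-\xi)$ with parity and time reversal. This symmetry leaves $\xi$ and the Riemann tensor unchanged, and reverses $m$, $a$, $D/d\tau$ and $\nabla$. It thus multiplies a term of weight $w$ by $(-1)^{w+1}$.

Apart from the constant rest mass, the Lagrangian divided by $\delta^2$ is then a power series in $\alpha$ and $\lambda$. Its lowest term is
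\begin{equation}
\tfrac12M\,\dot{\vec z}^{\,2}+m\,\dot{\vec z}\cdot\dot{\vec\xi}-Gm^2/r\,,
\end{equation}
which is nondegenerate and gives $\ddot\xi=-GM\xi/r^3$. The PN expansion and the expansion in $\lambda$ therefore perturb the same Kepler problem. They are two orderings of one double series.

It remains to count long-wavelength gravitons. Over one wavelength and one period, the Einstein--Hilbert action scales as $c^5/G\sim\delta^5$, while the worldline action scales as $\delta^2$. A tree diagram with $j$ worldline vertices is thus suppressed by $\lambda^{3(j-1)}$. Tails, nonlinear memory and radiation reaction all start at relative order $\lambda^3$.

We conclude that
\begin{equation}
\frac W{\delta^2}=\frac M4(\lambda^2-1)\sum_N\alpha^N\lambda^NW_N(1/\lambda)
\end{equation}
contains no negative power of $\lambda$, which proves (i). Its expansion through $\lambda^3$ gives the four leading coefficients of every $W_N$, and weight five enters only at $\lambda^4$. Order $\lambda^0$ is linear emission from the weight-one action, and order $\lambda$ vanishes. Order $\lambda^2$ is the correction due to weight three. Order $\lambda^3$ is the first nonlinear correction, which involves only the weight-one and Einstein--Hilbert actions; we will not evaluate it. To prove (ii), we only need to find the terms of weight one and three.

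\subsection{The action through weight three}

The metric in Fermi coordinates $X^i$ is \cite{LiNi}
\begin{equation}
\begin{split}
g_{00}&=-(1+a\cdot X)^2-R_{0i0j}X^iX^j-\tfrac13\nabla_kR_{0i0j}X^iX^jX^k+\mathcal O(aRX^3)+\cdots\,,\\
g_{0i}&=-\tfrac23R_{0jik}X^jX^k+\cdots\,,\qquad g_{ij}=\delta_{ij}+\cdots\,.
\end{split}
\end{equation}
The two free actions and the Newtonian potential give, at weight one,
\begin{equation}\label{L1}
L_1=-M-m\,a\cdot\xi-\frac{m^2}r\,.
\end{equation}
The field $\xi$ is auxiliary, with equation of motion
\begin{equation}\label{aeq}
a=m\,\xi/r^3\,.
\end{equation}
A shift of $\xi$ of relative order $\lambda^2$ allows us to use \eqref{aeq} in all terms of weight three. We list these by their order in $G$, writing $R(A,B,C,D)=R_{\mu\nu\rho\sigma}A^\mu B^\nu C^\rho D^\sigma$.
\begin{itemize}
\item At $G^0$, the free actions give $\frac18(M-m\,a\cdot\xi)\dot\xi^2$ and the curvature couplings that follow from the metric above.
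\item At $G^1$, up to total derivatives, $m_1m_2/r$ can multiply $1$, $\dot\xi^2$, $\dot r^2$, $r^2a^2$, $(a\cdot\xi)^2$ or $R(u,\xi,u,\xi)$.
\item At $G^2$, $m_1m_2/r^2$ can multiply $M$ or $m\,a\cdot\xi$.
\item At $G^3$, the only term is $m^4/r^3$.
\end{itemize}
The $G^1$ and $G^2$ terms without acceleration or curvature can be read off from the 1PN Lagrangian \cite{LRR}, which is fixed by geodesic motion. For bodies at $\pm\xi/2$ they are
\begin{equation}
\frac{m_1m_2}r\left(1+\frac{13}8\dot\xi^2+\frac18\dot r^2-\frac M{2r}\right).
\end{equation}
By \eqref{aeq}, the other terms with undetermined coefficients reduce to just two structures. Hence
\begin{equation}\label{L3}
\begin{split}
L_3={}&\frac{M^2}{4r}+\frac M8\dot\xi^2-\frac{m^2}{8r}\left(14\dot\xi^2+\dot r^2\right)+\frac{Mm^2}{2r^2}+\kappa\frac{m^4}{r^3}\\
&-\frac12\left(\frac M4+q\frac{m^2}r\right)R(u,\xi,u,\xi)-\frac m6R(u,\xi,\dot\xi,\xi)-\frac m{24}(\nabla_\xi R)(u,\xi,u,\xi)\,.
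\end{split}
\end{equation}
In Section~\ref{sec:circ} we fix $\kappa$ from the 2PN binding energy and $q$ from the 1PN probe waveform, finding
\begin{equation}
\kappa=\tfrac34\,,\qquad q=\tfrac12\,.
\end{equation}
This completes the proof of (ii).

Neither (ii) nor (iii) can be extended using these data alone. The weight-five term
\begin{equation}
G^3m_1^2m_2^2\,R(u,\xi,u,\xi)/r^3
\end{equation}
respects all the symmetries used above. It leaves unchanged the probe limit, the tree and one-loop waveforms, and the local conservative dynamics. Yet it shifts the quadrupole by a multiple of $\nu^2\xi^{\langle i}\xi^{j\rangle}/r^3$, and thus changes the coefficient of $\delta^2$ in $W_6$.

\subsection{The waveform}

The terms without curvature involve derivatives of the metric only through the connection along the worldline. Their stress tensor is therefore a conserved pole-dipole distribution. Any such distribution has the form \cite{MT}
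\begin{equation}
T^{\mu\nu}=\int d\tau\left[P^{(\mu}u^{\nu)}-S^{\rho(\mu}u^{\nu)}\partial_\rho\right]\delta^{(4)}(X-z)\,,\qquad
S^{\mu\nu}=J^{\mu\nu}-z^\mu P^\nu+z^\nu P^\mu\,,
\end{equation}
where $P$ and $J$ are the conserved Poincar\'e charges.

Define $F_{\mu\nu}=k_\mu\varepsilon_\nu-k_\nu\varepsilon_\mu$, $F(A,B)=F_{\mu\nu}A^\mu B^\nu$ and $F(S)=\frac12F_{\mu\nu}S^{\mu\nu}$. The wave $\varepsilon_\mu\varepsilon_\nu e^{-ik\cdot X}$ has Riemann tensor $\frac12F_{\mu\nu}F_{\rho\sigma}e^{-ik\cdot X}$, and the spectral waveform is twice its linear coupling in the action. For $\varepsilon\cdot P=0$ we find, through relative order $\lambda^2$ and for any orbit,
\begin{equation}\label{Wk}
\begin{split}
\tilde W(k)=\int d\tau\,e^{-ik\cdot z}\Big[&-i(\varepsilon\cdot u)F(S)-\frac12\Big(\frac M4+q\frac{m^2}r\Big)F(u,\xi)^2\\
&-\frac m6F(u,\xi)F(\dot\xi,\xi)+\frac{im}{24}(k\cdot\xi)F(u,\xi)^2\Big]\,.
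\end{split}
\end{equation}

\section{The leading coefficient for scattering orbits}
\label{sec:lead}

At leading order in $\lambda$ we may identify $m^2$ with $-\nu M^2$. The charges of \eqref{L1} are
\begin{equation}
S=m\,\xi\wedge u\,,\qquad P=(M+m^2/r)\,u+m\dot\xi\,.
\end{equation}
Eq.~\eqref{EJ} reduces to $E^2=M^2-m^2p^2$ and $|J|=m^2bp/E$. The invariants $P^2$ and $P\wedge S$ then give
\begin{equation}\label{radial}
v_\perp\equiv\frac{|\xi\times\dot\xi|}r=\frac{bp}r\,,\qquad
\dot r^2=p^2+\frac{2M}r-\frac{b^2p^2-m^2}{r^2}\,.
\end{equation}
In the center-of-mass frame, $dt/d\tau=(M+m^2/r)/E$. The form of $S$ also implies $E^2\vec z^{\,2}=m^2r^2+J^2$ and $\vec J=-E\,\vec z\times d\vec z/dt$.

Let $h=E/M$, $a_0=M/p^2$ and $e^2=1+b^2/(a_0h)^2$. With $d\tau=r\,dU/p$, these equations are solved by
\begin{equation}
\begin{gathered}
r=a_0(he\cosh U-1)\,,\qquad t=\frac{a_0}p(e\sinh U-hU)\,,\\
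\vec z=-\frac mE\big(a_0(e-h\cosh U),\,b\sinh U,\,0\big)\,,\qquad J^{xy}=-\frac{m^2bp}E\,.
\end{gathered}
\end{equation}
Only the first term of \eqref{Wk} contributes. For $k=(\omega,\vec k)$, its phase is $\varphi_0+A\sinh U-B\cosh U-\varrho\,U$, where
\begin{equation}
\varphi_0=\frac{mk_xa_0e}E\,,\qquad A=\frac{\omega a_0e}p+\frac{mk_yb}E\,,\qquad B=\frac{mk_xa_0}M\,,\qquad\varrho=\frac{E\omega}{p^3}\,.
\end{equation}
Its prefactor is a Laurent polynomial in $e^U$, whose coefficients we call $c_n$:
\begin{equation}
-i\Big(\vec\varepsilon\cdot\frac{d\vec z}{dU}\Big)\Big[J^{xy}(k_x\varepsilon_y-k_y\varepsilon_x)-\omega E\,\vec\varepsilon\cdot\vec z\Big]=\sum_{n=-2}^2c_n\,e^{nU}\,.
\end{equation}
We shift $U$ and use $\int dU\,e^{iZ\sinh U+\mu U}=2e^{i\pi\mu/2}K_\mu(Z)$, dropping terms supported at $\omega=0$. This gives
\begin{equation}\label{Wlead}
\boxed{\;\tilde W=2e^{i\varphi_0+\pi\varrho/2}\sum_{n=-2}^2i^nc_n\left(\frac{A+B}{A-B}\right)^{\frac{n-i\varrho}2}K_{n-i\varrho}\big(\sqrt{A^2-B^2}\big)\,.\;}
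\end{equation}
Eq.~\eqref{Wlead} generates the coefficient of $\delta^N$ in $W_N$ for every $N$ and every loop order. The first correction from $e^{\pi\varrho/2}$ is $\pi GE\omega/(2p^3)$, which is the small-$p$ limit of the factor in $\mathcal B^{(i)}_{1O}$ of \cite{HR}.

The corresponding energy loss, derived in Appendix~\ref{app}, is
\begin{equation}\label{Larmor}
\frac{dE_{\rm rad}}{d\tau}=\frac{m^4}{Er^4}\left[\Big(M+\frac{m^2}r\Big)\Big(\frac{8\dot r^2}{15}+\frac{32v_\perp^2}5+\frac{24m^2}{35r^2}\Big)+\frac{16m^2}{35r}\big(2v_\perp^2-\dot r^2\big)\right].
\end{equation}
To integrate it, set $\ell^2=(bp/GM)^2+\nu$. By \eqref{radial}, we can write $M/r=(1+\sqrt{1+p^2\ell^2}\cos\chi)/\ell^2$ with $d\tau=r^2d\chi/(M\ell)$, and the integrand is a polynomial in $\cos\chi$. Reversing the sign of $G$ exchanges the physical range of $\chi$ with its complement. The part odd in $G$ is therefore half of the integral over a full period:
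\begin{equation}
\begin{split}
E^{\rm odd}_{\rm rad}=\frac{\pi M\nu^2}h\Big[&\frac{37p^4}{15\ell^3}+\frac{122p^2-82\nu p^4}{5\ell^5}+\frac{85-272\nu p^2+45\nu^2p^4}{3\ell^7}\\
&-\frac{266\nu-210\nu^2p^2}{3\ell^9}+\frac{63\nu^2}{\ell^{11}}\Big]\,,\qquad h^2=1+\nu p^2\,.
\end{split}
\end{equation}
Its $\mathcal O(G^5)$ term is
\begin{equation}
\frac{\pi G^5M^6\nu^2}{b^5p^3h}\Big(\frac{122}5-\frac{201}{10}\nu p^2\Big)\,.
\end{equation}
Expanding $1/h$, the successive powers of $\nu p^2$ have coefficients $\frac{122}5$, $-\frac{323}{10}$, $\frac{96}5$, $-\frac{1213}{80}$, $\frac{829}{64}$. These agree with the two-loop calculation of \cite{Brunello}, and the number $201/10$ tests the mixed mass structure.

\section{The two leading powers of $\nu$ for circular orbits}
\label{sec:circ}

\subsection{The orbit}

Let $z$ move on a circle of radius $R$, with speed $\beta=\Omega R$ and Lorentz factor $\gamma$. We denote the radial and tangential unit vectors by $e_1$ and $e_\phi$, and set $e_2=\gamma(\beta e_t+e_\phi)$. Then
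\begin{equation}\label{Frenet}
\frac d{d\tau}(u,e_1,e_2)=\gamma^2\Omega\,(-\beta e_1,\;e_2-\beta u,\;-e_1)\,.
\end{equation}
Taking $m>0$, Eq.~\eqref{aeq} gives $\xi=-re_1$ with $r^2=m/(\gamma^2\beta\Omega)$, and $\dot\xi=-r\gamma^2\Omega\,e_2$. The flat-space Lagrangian per unit $t$ becomes
\begin{equation}\label{Lcirc}
\frac{\gamma\mathcal L}M=-1-2\Pi+\frac{M^2}{m^2}\left[\frac\Pi4+\Big(\frac12+\frac1{8\beta^2}\Big)\Pi^2+\Big(\kappa-\frac7{4\beta^2}\Big)\Pi^3\right],
\end{equation}
where $\Pi=m^2/(Mr)=\gamma\sqrt{\beta m^3\Omega}/M$. The orbit extremizes $\mathcal L$ in $\beta$, and its charges are $J=\partial\mathcal L/\partial\Omega$ and $E=\Omega J-\mathcal L$.

At leading order, the extremum is at $\Pi=\gamma^2\beta^2$, that is, $\beta^2\gamma^{4/3}=(\frac14-\nu)x$. We therefore define $s$ by
\begin{equation}\label{sdef}
-\nu x=s\,(1-s)^{-2/3}
\end{equation}
and expand in $1/\nu$ at fixed $s$. By Lagrange inversion, the PN coefficients of any function $g(s)$ are
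\begin{equation}\label{Lag}
[(-\nu x)^n]\,g=[s^n]\;g(s)\,(1-s/3)\,(1-s)^{2n/3-1}\,.
\end{equation}
With $\gamma^2=1/(1-s)$ and $w=\gamma^2s$, the extremal value of \eqref{Lcirc} is
\begin{equation}\label{Fcirc}
-\frac{\mathcal L}M=\gamma(1+s)-\frac{w^2}{\nu\gamma}\left[\frac98+\Big(\frac74-\kappa\Big)w\right].
\end{equation}
The coefficient of $M\nu^2x^3$ in $E$ is then $\kappa-\frac{31}{16}$. The 2PN value $-\frac{19}{16}$ \cite{LRR} fixes $\kappa=\frac34$. With this choice, \eqref{Fcirc} also reproduces the two highest powers of $\nu$ in the 3PN and 4PN binding energy \cite{Blanchet4}.

We also need the shift of the extremum. At leading order $\partial_\beta^2\mathcal L=M\gamma(\gamma^2+\frac12)$, while $\beta\partial_\beta$ of the correction term in $\mathcal L$ is $M^3w^2(11-7w-16w^2)/(8\gamma m^2)$. Including the shift from $\frac14-\nu$ to $-\nu$, the corrections to $\beta^2=s$, $E=M\gamma$ and $\Omega J=-M\gamma s$ are
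\begin{equation}\label{shifts}
\begin{gathered}
\Big(\frac{\Delta\beta}\beta,\frac{\Delta E}E,\frac{\Delta J}J\Big)=-\frac{(p_\beta,\,p_E,\,p_J)}{8\nu(3-s)(1-s)^2}\,,\\
p_\beta=3-31s+67s^2-7s^3\,,\qquad p_E=-9s^2-15s^3\,,\qquad p_J=36s+3s^2+s^3\,.
\end{gathered}
\end{equation}

\subsection{The $(2,2)$ mode}

Varying $z$ at fixed $P$ and $J$ changes the first term of \eqref{Wk} by $\int d\tau\,e^{-ik\cdot z}F(S)F(u,\Delta z)$, as one sees by integrating by parts. We integrate this variation from $R=0$, where there is no radiation. In terms of the bivectors $\mathsf T=e_t\wedge e_1$ and $\mathsf B=e_\phi\wedge e_1$, the pole-dipole coupling per unit time to any vacuum wave is then
\begin{equation}\label{pd}
\int_0^Rd\rho\;\mathcal R\big(E\rho\,\mathsf T-J\,\mathsf B,\;\mathsf T+\Omega\rho\,\mathsf B\big)\,,
\end{equation}
where $\mathcal R$ is its Riemann tensor at radius $\rho$, viewed as a form on bivectors. The curvature terms of \eqref{L3} involve the same components, since $u\wedge e_1=\gamma(\mathsf T+\beta\mathsf B)$ and $e_2\wedge e_1=\gamma(\beta\mathsf T+\mathsf B)$.

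To extract the $(2,2)$ mode, we use the regular even-parity quadrupolar wave of frequency $2\Omega$. On the equator, with $s=\beta^2=(\Omega\rho)^2$ and the phase removed,\footnote{Let $\mathcal E_{ij}=R_{0i0j}$ and $\mathcal D=\rho\partial_\rho$. Since $X^iX^j\mathcal E_{ij}$ solves the scalar wave equation, $\mathcal E_{\rho\rho}=fY$ with $Y\propto Y_{22}$. Transversality gives $\mathcal E_{\rho A}=\frac16(\mathcal D+3)f\,\nabla_AY$ and the trace-free tangential part $\frac1{12}(\mathcal D+6-4s)f\,(\nabla_A\nabla_B+3\delta_{AB})Y$. In vacuum $\mathcal R(\mathsf B,\mathsf B)=-\mathcal E_{\theta\theta}$, and the Bianchi identity gives $\partial_t\mathcal R(\mathsf T,\mathsf B)=\nabla_\phi\mathcal E_{\rho\rho}-\nabla_\rho\mathcal E_{\rho\phi}$ in an orthonormal frame.}
\begin{equation}
\begin{gathered}
\mathcal R(\mathsf T,\mathsf T)=f\,,\qquad\mathcal R(\mathsf T,\mathsf B)=-\tfrac23\beta f\,,\qquad\mathcal R(\mathsf B,\mathsf B)=\tfrac s6(2-\partial_s)f\,,\\
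f=\frac{15j_2(2\beta)}{4\beta^2}=\sum_{n\ge0}f_ns^n\,,\qquad f_n=\frac{15(-2)^n}{n!\,(2n+5)!!}\,.
\end{gathered}
\end{equation}
Define the entire functions
\begin{equation}
\begin{gathered}
\Sigma_E=\sum(2n+3)f_ns^n\,,\qquad\Sigma_J=\sum(n+2)f_ns^n\,,\\
\Sigma_1=\sum\big[1-\tfrac s3(n^2+3n+4)\big]f_ns^n\,,\qquad\Sigma_2=\tfrac s3\sum(n+1)^2f_ns^n\,,\\
\Sigma_3=\sum\big[2n-\tfrac{2s}3(n+1)(n^2+2n+2)\big]f_ns^n\,.
\end{gathered}
\end{equation}
The total coupling per unit time, multiplied by $\Omega^2$, is
\begin{equation}
\frac s6\big(E\Sigma_E+\Omega J\Sigma_J\big)+\frac{M\gamma s}\nu\left[\Big(\frac18+\frac{qw}2\Big)\Sigma_1-\frac{\gamma^2}6\Sigma_2-\frac1{24}\Sigma_3\right].
\end{equation}
The first term comes from \eqref{pd}, and must be evaluated at the corrected $\beta$, $E$ and $J$ of \eqref{shifts}. Dividing by the Newtonian value $-M\nu x/2$, we obtain the mode in the normalization of \cite{Blanchet4}:
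\begin{equation}\label{H22}
\boxed{\;H_{22}=(1-s)^{1/6}\left[\frac{\Sigma_E-s\Sigma_J}3-\frac\Phi\nu\right],\;}
\end{equation}
\begin{equation}
\Phi=\frac{6p_\beta\Sigma_1+p_E\Sigma_E-sp_J\Sigma_J}{24(3-s)(1-s)^2}-\Big(\frac14+qw\Big)\Sigma_1+\frac{\gamma^2}3\Sigma_2+\frac1{12}\Sigma_3\,.
\end{equation}
Since $\Phi=-(\frac{43}{21}+q)s+\mathcal O(s^2)$, the probe result $H_{22}=1-\frac{107}{42}x+\cdots$ \cite{Poisson} fixes $q=\frac12$. No free parameter is left. The expansions needed in \eqref{Lag} through 5PN are
\begin{align}
\tfrac13(\Sigma_E-s\Sigma_J)&=1-\tfrac87s+\tfrac{68}{189}s^2-\tfrac{100}{2079}s^3+\tfrac{94}{27027}s^4-\tfrac{136}{868725}s^5+\cdots\,,\\
(1-\tfrac s3)(1-s)^2\Phi&=-\tfrac{107}{42}s+\tfrac{13261}{1512}s^2-\tfrac{632273}{49896}s^3+\tfrac{1082999}{162162}s^4-\tfrac{1971697}{1216215}s^5+\cdots\,.
\end{align}

\subsection{The flux}

The sum over all multipoles is carried out in Appendix~\ref{app}. Relative to $\mathcal F_{\rm N}=\frac{32}5\nu^2x^5$, the flux is algebraic:
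\begin{equation}\label{flux}
\boxed{\;\frac{\mathcal F}{\mathcal F_{\rm N}}=\frac1{(1-s)^{8/3}}\left[1+\frac s4+\frac{s\,(11223-4230s-34250s^2-3910s^3+927s^4)}{1008\,\nu\,(3-s)(1-s)^3}\right].\;}
\end{equation}
The terms omitted in \eqref{H22} and \eqref{flux} are $\mathcal O(\lambda^3)$. Both quantities are even in $\delta$, so the $\lambda^3$ terms lie at half-integer PN orders. These formulas thus give the exact coefficients of $\nu^nx^n$ and $\nu^{n-1}x^n$ for every integer $n$. Using \eqref{Lag}, we find:
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{$H_{22}$} & \multicolumn{2}{c}{$\mathcal F/\mathcal F_{\rm N}$}\\
$n$ & $\nu^nx^n$ & $\nu^{n-1}x^n$ & $\nu^nx^n$ & $\nu^{n-1}x^n$\\\hline
1 & $\frac{55}{42}$ & $-\frac{107}{42}$ (input) & $-\frac{35}{12}$ & $-\frac{1247}{336}$\\
2 & $\frac{2047}{1512}$ & $-\frac{1069}{216}$ & $\frac{65}{18}$ & $\frac{9271}{504}$\\
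3 & $\frac{114635}{99792}$ & $-\frac{20261}{2772}$ & $-\frac{775}{324}$ & $-\frac{94403}{3024}$\\
4 & $\frac{26251249}{31135104}$ & $-\frac{81579187}{15567552}$ & $\frac56$ & $\frac{6875}{504}$\\\hline
5 & $\frac{857283487}{1556755200}$ & $-\frac{170135011}{44478720}$ & $-\frac{287}{2916}$ & $\frac{330263}{11664}$
\end{tabular}
\end{center}
The fifteen entries with $n\le4$ that were not used as input all agree with Eqs.~(4) and (11) of \cite{Blanchet4}. The last row is new, as are the higher orders. For instance, the 6PN flux contains $-\big(\frac{115}{6561}\nu^6+\frac{3269731}{61236}\nu^5\big)x^6$.

\appendix
\section{Angular integrals for the fluxes}
\label{app}

\subsection{Generic orbits}

We normalize $k^0=1$ in the center-of-mass frame. The retarded time is then $t_r=-k\cdot z$, and $\varpi=dt_r/d\tau=-k\cdot u$. In the instantaneous rest frame, $k=\varpi(u+\hat N)$ with $\hat N$ a unit vector, and the solid angle is $\varpi^2d\Omega_{\hat N}$. The energy loss is
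\begin{equation}
\frac{dE_{\rm rad}}{d\tau}=2\,(\partial_{t_r}W,\partial_{t_r}W)\,,\qquad(f,g)=\Big\langle\varpi^3\sum_{\rm hel}fg^*\Big\rangle\,,
\end{equation}
where the brackets average over $\hat N$. With $\pi_{AB}=A\cdot B-(\hat N\cdot A)(\hat N\cdot B)$, all the averages below follow from
\begin{equation}\label{avg}
\begin{gathered}
\sum_{\rm hel}(\varepsilon\cdot A)(\varepsilon\cdot B)(\varepsilon^*\!\cdot C)(\varepsilon^*\!\cdot D)=\tfrac12\big(\pi_{AC}\pi_{BD}+\pi_{AD}\pi_{BC}-\pi_{AB}\pi_{CD}\big)\,,\\
\big\langle\hat N_1^{2i}\hat N_2^{2j}\big\rangle=\frac{(2i-1)!!\,(2j-1)!!}{(2i+2j+1)!!}\,.
\end{gathered}
\end{equation}

Let $X=F(u,\xi)/\varpi$ and $Z=F(u,\dot\xi)/\varpi$. These equal $-\varepsilon\cdot\xi$ and $-\varepsilon\cdot\dot\xi$ in the gauge $\varepsilon\cdot u=0$. At leading order, Eq.~\eqref{aeq} gives $d(\varpi X)/d\tau=\varpi Z$. Conservation of $P$ and the identity $k\wedge F=0$ give $dZ/d\tau=-EX/(r^3\varpi)$. The first term of \eqref{Wk} then yields, in the time domain,
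\begin{equation}
\begin{gathered}
W=-\frac{m^2}E\,\partial_{t_r}(\varpi XZ)=-\frac{m^2}E\Big(Z^2-\frac{EX^2}{r^3\varpi}\Big)\,,\\
\partial_{t_r}W=\frac{m^2}{r^3\varpi^2}\Big[4XZ-3X^2\Big(\frac{\dot r}r-\frac{m\,\hat N\cdot\xi}{r^3}\Big)\Big]\,.
\end{gathered}
\end{equation}
Since $1/\varpi=(M+m^2/r-m\,\hat N\cdot\dot\xi)/E$, the integrand is a polynomial in $\hat N$, and \eqref{avg} gives \eqref{Larmor}.

\subsection{Circular orbits}

In this subsection $s=\beta^2$ until the last step. We redefine $X=F(u,e_1)/\varpi$ and $Z=F(u,e_2)/\varpi$, and set $\eta=\beta\hat N_1$ and $\varsigma=1+\beta\hat N_2=1/(\gamma\varpi)$. Denoting $(\gamma^2\Omega)^{-1}d/d\tau$ by a prime, Eq.~\eqref{Frenet} gives
\begin{equation}
X'=Z-\eta X\,,\quad Z'=-\varsigma X\,,\quad\eta'=\varsigma-1+s-\eta^2\,,\quad\varsigma'=-\eta\varsigma\,,\quad\varpi'=\eta\varpi\,.
\end{equation}
Let $\partial f=f'/\varpi$ and $\zeta=\beta+J/(ER)$, which is $\mathcal O(1/\nu)$. For $q=\frac12$, Eq.~\eqref{Wk} becomes
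\begin{equation}
W=-E\gamma^2s\Big[H+\zeta H_J-\frac{\gamma^3}{24\nu}\,\partial^2(\varpi Q)\Big]\,,
\end{equation}
where, with $Y=\hat N_1Z-(\hat N_2+\beta)X$,
\begin{equation}
H=Z^2-\varsigma X^2\,,\qquad H_J=\gamma^2\varsigma XY\,,\qquad Q=6\eta XZ-(2s+3\varsigma+\eta^2)X^2\,.
\end{equation}
The required derivatives are
\begin{equation}
\begin{split}
\gamma\varpi^2\,\partial H&=3\eta X^2-4XZ\,,\qquad\varpi^2\,\partial H_J=\gamma Y(Z-3\eta X)\,,\\
\gamma\varpi^4\,\partial^3H&=15\eta(7\eta^2+3-3s-6\varsigma)X^2+8(5\varsigma-3+3s-15\eta^2)XZ+30\eta Z^2\,,\\
\partial(\varpi Q)&=\eta(3\eta^2+2-2\varsigma)X^2+(2s-6-8\eta^2)XZ+6\eta Z^2\,.
\end{split}
\end{equation}
By helical symmetry, $\partial$ can be integrated by parts in $(\,\cdot\,,\cdot\,)$. Eq.~\eqref{avg} then gives
\begin{equation}
\begin{gathered}
(\partial H,\partial H)=\frac{16}{5\gamma}\Big(1+\frac s4\Big)\,,\qquad(\partial H,\partial H_J)=\frac4{15}\gamma\beta(7+3s)\,,\\
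\big(\partial H,\partial^3(\varpi Q)\big)=\big(\partial^3H,\partial(\varpi Q)\big)=\frac{16}5\,C\,,\qquad C=-6+\frac{5s}7+\frac{391s^2}{84}+\frac{3s^3}{14}\,.
\end{gathered}
\end{equation}
The flux is $\mathcal F=2\gamma^3\Omega^2(\partial W,\partial W)$, so that
\begin{equation}
\mathcal F=\frac{32}5E^2\Omega^2\gamma^6\beta^4\left[1+\frac{\beta^2}4+\frac{\zeta\gamma^2\beta}6(7+3\beta^2)-\frac{\gamma^4C}{12\nu}\right].
\end{equation}
Inserting the shifts \eqref{shifts}, with $\zeta=\beta\,(2\Delta\beta/\beta+\Delta E/E-\Delta J/J)$, we obtain \eqref{flux}.

\end{document}
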